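\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fix}{\mathrm{Fix}}

\title[Oriented fixed spaces and closed geodesics]{Oriented fixed spaces and closed geodesics \\ on odd-dimensional orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lange and Zwickler that compact Riemannian orbifolds of odd dimension carry closed geodesics. Among the subspaces fixed by subgroups of the local groups, those of least odd dimension, taken with both orientations, form a closed manifold whose geodesics project to geodesics of the orbifold. The theorem thus follows directly from the Lyusternik--Fet theorem.
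\end{abstract}

\maketitle

\section{Introduction}

Lyusternik and Fet \cite{LF51} proved that a closed Riemannian manifold of positive dimension carries a closed geodesic, by which we always mean a nonconstant one. To our knowledge the corresponding question for compact Riemannian orbifolds is still open. Guruprasad and Haefliger \cite{GH06} answered it for nondevelopable orbifolds by Morse theory on an orbifold loop space. Dragomir \cite{Dr11,Dr15} settled the dimensions $3$, $5$ and $7$ by studying closures of singular strata, and Lange and Zwickler then reached all odd dimensions \cite[Theorem~1.1]{LZ19}. The purpose of this note is to give a simpler proof of their result.

\begin{thm}[Lange--Zwickler]\label{thm:A}
A compact Riemannian orbifold of odd dimension carries a closed geodesic.
\end{thm}

The proof in \cite{LZ19} disposes of the nondevelopable case by \cite{GH06} and passes to the universal orbifold cover. There it shows that normalizers of isotropy groups act cocompactly on fixed point sets, analyzes the normal representation along a singular stratum of maximal dimension, and concludes by induction on the dimension.

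Our proof needs none of these steps and treats developable and nondevelopable orbifolds alike. Let $k$ be the least odd dimension of the fixed space of a subgroup of a local group. By minimality, an element of a local group that preserves such a $k$-dimensional space and its orientation fixes it pointwise. For this reason the \emph{oriented} fixed spaces of dimension $k$ form a closed manifold, to which the Lyusternik--Fet theorem applies; see Section~\ref{sec:odd}.

Some of the ingredients have been used before. The idea of searching in totally geodesic fixed point sets, and the fact that a rotation of an odd-dimensional space has an axis, appear in \cite{Dr15,LZ19}. Separating totally geodesic submanifolds by lifting them to a Grassmann bundle is a device from the theory of singular Riemannian foliations \cite{Bo95,To06,Ly10}. Kawasaki \cite{Ka78} assembled the fixed point sets of single elements of the local groups into an orbifold. What we add is the choice of fixed spaces that yields a manifold in one step.

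Lange and Zwickler also extended the Lyusternik--Fet theorem to certain noncompact manifolds \cite[Theorem~1.2]{LZ19}.

\begin{thm}[Lange--Zwickler]\label{thm:B}
Let $M$ be a connected Riemannian manifold on which some group acts cocompactly by isometries. If $M$ carries no closed geodesic, then it is contractible.
\end{thm}

For completeness, Section~\ref{sec:cocompact} contains a short version of the classical curve shortening argument which proves Theorem~\ref{thm:B}, and with it the Lyusternik--Fet theorem. A reader who accepts the latter can stop after Section~\ref{sec:odd}.

\section{Preliminaries}\label{sec:prel}

\subsection{Riemannian orbifolds}\label{sub:charts}

We describe a Riemannian $n$-orbifold $\Orb$ by charts; see \cite[Section~2.1]{La20} for the equivalence with the metric definition used in \cite{LZ19}. Using normal coordinates, we take as \emph{charts} the triples $(B,\Gamma,\pi)$ of the following kind. The set $B\subset\R^n$ is an open ball about the origin with some Riemannian metric, $\Gamma<\mathrm{O}(n)$ is a finite group acting on $B$ isometrically, and $\pi\colon B\to\Orb$ induces a homeomorphism from $B/\Gamma$ onto an open subset of $\Orb$. The groups $\Gamma$ are the \emph{local groups} of $\Orb$.

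A \emph{change of charts} is an isometry $\varphi$ between connected open subsets of two charts $B$ and $B'$ with $\pi'\circ\varphi=\pi$. Whenever $\pi(x)=\pi'(x')$, there is one with $\varphi(x)=x'$. A change of charts from $B$ to itself is the restriction of an element of $\Gamma$ \cite[Lemma~2.1]{La20}. Consequently, near $x$ the map $\varphi$ conjugates the stabilizer $\Gamma_x$ to $\Gamma'_{x'}$.

\subsection{Orbifold geodesics}

A curve in $\Orb$ is a \emph{geodesic} if it is locally of the form $\pi\circ c$ for a geodesic $c$ in a chart. A \emph{closed geodesic} is a nonconstant periodic geodesic $\R\to\Orb$.

\subsection{The bundle of oriented planes}\label{sub:grassmann}

Let $\Gr_k$ be the compact manifold of oriented $k$-dimensional subspaces of $\R^n$; for $k=n$ it has two points. As for the tangent bundle, we glue the spaces $B\times\Gr_k$ by the maps $(x,V)\mapsto(\varphi(x),d\varphi_xV)$ induced by changes of charts. This gives a space $\Gr_k(\Orb)$ with a continuous footpoint map to $\Orb$, whose part over $\pi(B)$ is $(B\times\Gr_k)/\Gamma$. Since these parts and $\Orb$ are Hausdorff, so is $\Gr_k(\Orb)$. If $\Orb$ is compact, then $\Gr_k(\Orb)$ is compact, being covered by the images of finitely many sets $A\times\Gr_k$ with $A\subset B$ compact.

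\section{Closed geodesics on orbifolds of odd dimension}\label{sec:odd}

Let $\Orb$ be a compact Riemannian orbifold of odd dimension $n$. A \emph{fixed space} of a chart $(B,\Gamma,\pi)$ is a linear subspace
\[
\Fix(H)=\{v\in\R^n \mid hv=v \text{ for all } h\in H\},
\]
where $H$ is a subgroup of $\Gamma$. Let $k$ be the least odd number that is the dimension of a fixed space of some chart. It exists because $\R^n=\Fix(\{1\})$.

\begin{lem}\label{lem:rigid}
Let $V=\Fix(H)$ be a $k$-dimensional fixed space of $(B,\Gamma,\pi)$. If $g\in\Gamma$ preserves $V$ and its orientation, then $g$ fixes $V$ pointwise.
\end{lem}

\begin{proof}
The nonreal eigenvalues of $g|_V\in\mathrm{SO}(V)$ come in conjugate pairs, and $-1$ has even multiplicity because the determinant is $1$. As $k$ is odd, the eigenspace of $g|_V$ for the eigenvalue $1$ has odd dimension. This eigenspace is the fixed space $\Fix(\langle H,g\rangle)$, so it equals $V$ by minimality of $k$.
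\end{proof}

For each oriented $k$-dimensional fixed space $V$ of a chart $(B,\Gamma,\pi)$ consider the disc
\[
D_V=(B\cap V)\times\{V\}\subset B\times\Gr_k ,
\]
with the Riemannian metric that $B\cap V$ inherits from $B$. Let $N\subset\Gr_k(\Orb)$ be the union of the images of all these discs, taken over all charts. It is nonempty by the choice of $k$.

\begin{prp}\label{prp:manifold}
The space $N$ is a closed Riemannian $k$-manifold, and the discs $D_V$ are isometric charts for it.
\end{prp}

\begin{proof}
We first compare discs in different charts. Let $(x,V)\in D_V$ with $V=\Fix(H)$, and let $\varphi$ be a change of charts to $(B',\Gamma',\pi')$ defined at $x$. Since $H$ fixes $x$, near $x$ the map $\varphi$ conjugates $H$ to a subgroup $H'$ of $\Gamma'$. Hence it maps a neighborhood of $x$ in $B\cap V$ isometrically onto an open subset of $B'\cap V'$, where $V'=\Fix(H')$. If we orient $V'$ by $d\varphi_x$, then $d\varphi_yV=V'$ as oriented spaces for all $y\in V$ near $x$. Therefore
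\begin{equation}\label{eq:glue}
\text{$\varphi$ glues $D_V$ near $(x,V)$ isometrically to an open subset of $D_{V'}$.}
\end{equation}
In particular, the part of $N$ over $\pi(B)$ is exactly $D/\Gamma$, where $D\subset B\times\Gr_k$ is the union of the discs of the single chart $B$.

These discs are finite in number, pairwise disjoint and closed in $B\times\Gr_k$. Thus $D/\Gamma$ is closed in $(B\times\Gr_k)/\Gamma$ for every chart. So $N$ is closed in $\Gr_k(\Orb)$, and hence compact and Hausdorff.

The group $\Gamma$ permutes the discs, and by Lemma~\ref{lem:rigid} an element that maps a disc to itself fixes it pointwise. So $D/\Gamma$ is again a disjoint union of discs, one from each $\Gamma$-orbit, and every $D_V$ is mapped homeomorphically onto an open subset of $N$. By \eqref{eq:glue} the transition maps of this atlas are local isometries.
\end{proof}

Theorem~\ref{thm:A} is an immediate consequence.

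\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $k\geq1$, the closed manifold $N$ carries a closed geodesic $c\colon\R\to N$ by the Lyusternik--Fet theorem. Locally $c$ is a geodesic in some $B\cap V$. This submanifold is totally geodesic in $B$, being the fixed point set of a group of isometries. Hence the footpoint curve of $c$ in $\Orb$ is a periodic geodesic. It is nonconstant because the maps $\pi$ have finite fibers.
\end{proof}

To see the role of the orientations, let the four diagonal matrices in $\mathrm{SO}(3)$ act on $S^3\subset\R^3\times\R$. The singular set of the quotient consists of three arcs joining the two poles. Here $k=1$, and $N$ consists of three circles, each of which runs along one arc and returns with the opposite orientation.

The parity of $n$ was used only to ensure that $k$ exists. The same proof therefore gives a closed geodesic on a compact Riemannian orbifold of any dimension, provided that some subgroup of some local group has an odd-dimensional fixed space.

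\section{Closed geodesics under cocompact isometric actions}\label{sec:cocompact}

This section is independent of the previous two. The method is Birkhoff's \cite{Bi17}, applied to geodesic polygons as in \cite{Bo82}, and the observation that cocompactness can replace compactness is from \cite{LZ19}. Iterating the midpoint map allows a complete proof without a minimax sequence.

Let $G$ act cocompactly by isometries on the connected Riemannian manifold $M$. As $M\to M/G$ is open, there is a compact set $K\subset M$ with $GK=M$. Choose $r>0$ such that $\exp_x$ embeds the open ball of radius $2r$ for every $x\in K$, and hence for every $x\in M$. Then $M$ is complete. Moreover, points at distance less than $2r$ are joined by a unique minimizing segment, which depends continuously on its endpoints. In particular, two continuous maps into $M$ at pointwise distance less than $2r$ are homotopic.

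For $m\geq3$ let $P$ be the space of tuples $p=(p_i)_{i\in\Z/m\Z}$ in $M$ with $\ell_i(p):=d(p_i,p_{i+1})\leq r$ for all $i$. Let $c_p\colon\R/m\Z\to M$ be the polygon that runs from $p_i$ to $p_{i+1}$ along the minimizing segment, with constant speed on $[i,i+1]$. Define $\mu p$ by $(\mu p)_i=c_p(i+\frac12)$. The triangle inequality gives
\begin{equation}\label{eq:mid}
\ell_i(\mu p)\leq\tfrac12\bigl(\ell_i(p)+\ell_{i+1}(p)\bigr),
\end{equation}
so $\mu$ is a continuous $G$-equivariant map from $P$ to itself.

\begin{lem}\label{lem:shrink}
If $M$ carries no closed geodesic, then there is a $j$ such that $c_{\mu^jp}$ has length less than $r$ for every $p\in P$.
\end{lem}

\begin{proof}
Set $E(p)=\sum_i\ell_i(p)^2$. By \eqref{eq:mid},
\[
E(\mu p)\leq E(p)-\tfrac14\sum_i\bigl(\ell_i(p)-\ell_{i+1}(p)\bigr)^2 .
\]
If $E(\mu p)=E(p)>0$, then all sides of $c_p$ have the same positive length, and equality holds in \eqref{eq:mid} for all $i$. The latter means that $c_p$ has no corners, so $c_p$ would be a closed geodesic. Hence the continuous $G$-invariant function $E-E\circ\mu$ is positive wherever $E$ is.

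Every $p$ with $E(p)\geq r^2/m$ has a $G$-translate in the compact set $\{p\in P\mid p_0\in K,\ E(p)\geq r^2/m\}$. So there is a $\delta>0$ with $E(\mu p)\leq E(p)-\delta$ for all such $p$. Since $E\leq mr^2$, any $j>mr^2/\delta$ satisfies $E\circ\mu^j<r^2/m$ on $P$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Whitehead's theorem \cite{Wh49}, a connected manifold with trivial homotopy groups is contractible. So it suffices to show that every continuous map $f\colon S^{q+1}\to M$, $q\geq0$, is null-homotopic. Write the points of $S^{q+1}\subset\R^q\times\C$ as
\[
s(x,t)=\bigl(x,\sqrt{1-|x|^2}\,\exp(2\pi\sqrt{-1}\,t/m)\bigr),\qquad |x|\leq 1,\quad t\in\R/m\Z .
\]
Choose $m$ so large that $d(f(s(x,t)),f(s(x,t')))\leq r/2$ whenever $|t-t'|\leq1$. Then $p(x)=(f(s(x,i)))_i$ lies in $P$. For $|x|=1$ this tuple is constant, so the formula
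\[
f_j(s(x,t))=c_{\mu^jp(x)}(t)
\]
defines continuous maps $f_j\colon S^{q+1}\to M$ for all $j\geq0$.

Let $t\in[i,i+1]$. The values of $f$ and $f_0$ at $s(x,t)$ both lie within $r/2$ of $p(x)_i$. The values of $f_j$ and $f_{j+1}$ lie within $r/2$ and $r$, respectively, of $(\mu^{j+1}p(x))_i$. Hence $f$ is homotopic to every $f_j$. For $j$ as in Lemma~\ref{lem:shrink}, the map $f_j$ is within $r$ of the map $s(x,t)\mapsto(\mu^jp(x))_0$. This last map factors through the closed unit ball of $\R^q$, so it is null-homotopic, and therefore so is $f$.
\end{proof}

A closed connected manifold of dimension $k\geq1$ has nonzero $k$-th homology with coefficients in $\Z/2\Z$, so it is not contractible. Theorem~\ref{thm:B} for the trivial group thus gives the Lyusternik--Fet theorem used in Section~\ref{sec:odd}.

\end{document}
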